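\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ab}{\mathbf{ab}}
\newcommand{\pref}{\mathrm{pref}}
\newcommand{\card}{\mathrm{card}}

\title{A short proof of Rauzy's conjecture on abelian complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem conjectured by Rauzy in 1983 and established by Andrieu and Vivion in 2026: an infinite ternary word whose letter frequencies are rationally independent cannot have constant abelian complexity $3$. The proof consists of an averaging argument and a parity argument. It exhibits four subwords of the same length, no two of which are anagrams. It needs neither renormalization nor the theory of Sturmian words, and the only result it quotes is Kronecker's theorem. The method extends to all larger alphabets.
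\end{abstract}

\section{Introduction}

The subject of this note is a conjecture that Rauzy made while looking for ternary analogues of Sturmian words, the binary words that code irrational rotations of the circle.

Let $w\in\{1,\ldots,d\}^{\N}$ be an infinite $d$-ary word, with positions numbered from $0$. A \emph{subword} of $w$ is a finite block of consecutive letters, and $\pref_k(w)$ is the block formed by the first $k$ letters. The \emph{abelian vector} $\ab(u)\in\Z^d$ of a finite word $u$ records how often each letter occurs in $u$ (for example, $\ab(2312)=(1,2,1)$). The \emph{abelian complexity} $\rho_w(n)$ is the number of distinct abelian vectors among the subwords of length $n$ of $w$. The \emph{letter frequencies} of $w$ are the coordinates of
\[
f=(f_1,\ldots,f_d)=\lim_{k\to\infty}\frac{\ab(\pref_k(w))}{k}.
\]
Any hypothesis on them includes the existence of this limit, which is automatic when $\rho_w$ is bounded. Real numbers are \emph{rationally independent} if they are linearly independent over $\Q$.

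In 1973, Coven and Hedlund showed that a binary word that is not eventually periodic is Sturmian exactly when its abelian complexity is constant and equal to $2$ \cite{CH73}. Ten years later, Rauzy conjectured that on three letters, constant abelian complexity $3$ can occur only for exceptional letter frequencies \cite[Section 6.2]{Rau83}. Exceptions do exist: Richomme, Saari and Zamboni found two families of uniformly recurrent ones \cite{RSZ11}, all with rationally dependent frequencies. Andrieu and Vivion identified rational independence as the appropriate hypothesis, and proved the conjecture in the following form.

\begin{theorem}[Andrieu and Vivion, 2026, {\cite[Theorem 5]{AV26}}]\label{th:main}
If an infinite ternary word has rationally independent letter frequencies, then its abelian complexity is not the constant function $3$.
\end{theorem}

Their proof, the only earlier one we know, rests on a renormalization called \emph{abelian induction}, which cuts a word into blocks of equal length and replaces each block by its abelian vector. They show that the induced words of a counterexample are again counterexamples, and that one of them is $1$-balanced on two letters. By theorems of Morse and Hedlund, each of these two letters then defines a Sturmian word, and hence a rotation of the circle. Finally, by a strategy also found in the works of Graham \cite{Gra73} and Hubert \cite{Hub00}, they derive a contradiction from the following classical result.

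\begin{theorem}[Kronecker, 1884, see {\cite[Theorem 442]{HW}}]\label{th:kronecker}
If $1,\theta_1,\ldots,\theta_m$ are rationally independent, then the points $(n\theta_1,\ldots,n\theta_m)$, for $n\geq1$, are dense in $\R^m/\Z^m$.
\end{theorem}

We deduce Theorem~\ref{th:main} directly from Theorem~\ref{th:kronecker}, without induced words or Sturmian words. The idea is to choose two lengths $p$ and $q$ such that
\[
p\,(f_1,f_2)\approx(\tfrac12,0)\quad\text{and}\quad q\,(f_1,f_2)\approx(0,\tfrac12)\pmod{\Z^2}.
\]
We show that $\rho_w$ is then at least $4$ at one of the five lengths $p$, $q$, $p+q$, $2p$, $2q$. In particular, the proof locates the failure among five lengths that depend only on the frequencies. Apart from Kronecker's theorem, it shares with \cite{AV26} the standard device of sliding a window along $w$ to describe the abelian vectors of a given length (compare \cite[Lemma 21]{AV26} and \cite{RSZ11}).

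The same method gives the most general form of the theorem stated by Andrieu and Vivion.

\begin{theorem}[Andrieu and Vivion, 2026, {\cite[Corollary 8]{AV26}}]\label{th:dary}
Let $d\geq3$, and let $w$ be an infinite $d$-ary word with rationally independent letter frequencies. Every integer $\ell\geq1$ has a positive multiple $n$ such that $\rho_w(n)>d$.
\end{theorem}

Thus $\rho_w$ cannot be constant, or even eventually constant, with value $d$. For $d\geq4$, the original proof relies on a strengthening of the theorem of Currie and Rampersad that no recurrent word has constant abelian complexity $d$ \cite{CR11}. We do not need this ingredient.

\paragraph{Outline of the paper.} Section~\ref{sect:main} contains the whole proof of Theorem~\ref{th:main}. Section~\ref{sect:dary} adapts it to obtain Theorem~\ref{th:dary}.

\section{Proof of Theorem~\ref{th:main} (Rauzy's conjecture)}\label{sect:main}

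\subsection{Structure of the proof}

Given an infinite word $w$, we write
\[
S(k)=\ab(\pref_k(w))\quad\text{and}\quad X_n(k)=S(k+n)-S(k).
\]
Thus $X_n(k)$ is the abelian vector of the subword of length $n$ starting at position $k$, and $\rho_w(n)$ is the number of values of the sequence $X_n$. We use the norm $\|x\|=\sum_i|x_i|$. The \emph{upper density} of a set $E\subset\N$ is $\limsup_{N}\frac1N\card(E\cap[0,N))$; it is subadditive and invariant under translation.

Step 1 shows that if $nf$ is close to an integer vector, then this is the abelian vector seen at most positions.

\begin{proposition}\label{prop:average}
Let $w$ be an infinite ternary word whose three letter frequencies are irrational, and let $n\geq1$ satisfy $\rho_w(n)\leq3$. If the coordinates of $z\in\Z^3$ sum to $n$, then the set $\{k: X_n(k)\neq z\}$ has upper density at most $\|nf-z\|$.
\end{proposition}

Step 2 shows that six such coincidences, with suitable parities, force four different abelian vectors.

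\begin{proposition}\label{prop:parity}
Let $w$ be any infinite $d$-ary word, with $d\geq3$. Let $p,q\geq1$, and let $a,b\in\Z^d$ satisfy
\begin{equation}\label{eq:parity}
(a_1,a_2)\equiv(1,0)\quad\text{and}\quad(b_1,b_2)\equiv(0,1)\pmod 2.
\end{equation}
Suppose that, for some position $k$,
\begin{equation}\label{eq:six}
X_{2p}(k+jq)=a\quad\text{and}\quad X_{2q}(k+jp)=b\qquad\text{for } j=0,1,2.
\end{equation}
Then, for some $n\in\{p,q,p+q\}$, the sequence $X_n$ takes four distinct values $x_1,x_2,x_3,x_4$, which moreover satisfy $x_1+x_4=x_2+x_3$.
\end{proposition}

The last relation is needed only in Section~\ref{sect:dary}. To conclude, we will use Kronecker's theorem and Step 1 to meet the hypotheses of Step 2.

\subsection{Step 1: Averaging}\label{ss:step1}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
The sequence $X_n$ has mean $nf$, since by telescoping
\begin{equation}\label{eq:mean}
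\frac1N\sum_{k=0}^{N-1}X_n(k)=\sum_{j=0}^{n-1}\frac{S(N+j)-S(j)}{N}\;\underset{N\to\infty}{\longrightarrow}\;nf.
\end{equation}
As each $nf_i$ is irrational, no coordinate of $X_n$ is constant.

When $k$ increases by $1$, one letter enters the window and one leaves it. So $X_n$ either stays the same or changes by a \emph{move}, that is, a difference $e_i-e_j$ of two distinct standard basis vectors. A move has a zero coordinate, so $X_n$ takes more than two values, hence exactly three. The second value to appear differs from the first by a move, and the third differs from one of the first two by a move. The three values can therefore be written
\[
c,\qquad c+u,\qquad c+v,
\]
where $u$ and $v$ are moves. Since no coordinate of $X_n$ is constant, $u$ and $v$ vanish at different coordinates. After renaming the letters, we may assume that $v_1=0$ and $u_2=0$.

For $i=1,2$, the $i$-th coordinate of $X_n$ now takes only two values, which are consecutive integers. Hence the integers $X_n(k)_i-z_i$, for $k\in\N$, are either all nonnegative or all nonpositive. By \eqref{eq:mean}, their absolute values have mean $|nf_i-z_i|$, so they are nonzero on a set of upper density at most $|nf_i-z_i|$. Outside these two sets, $X_n(k)$ and $z$ have the same first two coordinates and the same sum $n$, so they are equal.
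\end{proof}

\subsection{Step 2: Parity}\label{ss:step2}

\begin{proof}[Proof of Proposition~\ref{prop:parity}]
For $i,j\in\{0,1,2\}$, set
\[
Y(i,j)=2S(k+ip+jq)-ia-jb.
\]
The equalities \eqref{eq:six} say that $Y(2,j)=Y(0,j)$ and $Y(i,2)=Y(i,0)$. We may thus regard $Y$ as a function on the group $G=(\Z/2\Z)^2$. This function is injective: by \eqref{eq:parity}, the first two coordinates of $Y(i,j)$ are congruent to $i$ and $j$ modulo $2$.

Number the elements of $G$ so that $Y(g_1)<Y(g_2)<Y(g_3)<Y(g_4)$ in the lexicographic order of $\Z^d$. This order is compatible with addition, so
\begin{equation}\label{eq:four}
Y(g_4)-Y(g_1)\;>\;Y(g_3)-Y(g_2)\;>\;Y(g_2)-Y(g_3)\;>\;Y(g_1)-Y(g_4).
\end{equation}
The four elements of $G$ sum to zero, so $g_1+g_4$ and $g_2+g_3$ are the same nonzero element $h$. The vectors in \eqref{eq:four} are therefore $Y(g+h)-Y(g)$ for $g=g_1,g_2,g_3,g_4$.

Write $h=(r,s)$ with $r,s\in\{0,1\}$, and put $n=rp+sq\in\{p,q,p+q\}$. For $g=(i,j)$ with $i,j\in\{0,1\}$, we have
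\[
Y(g+h)-Y(g)=Y(i+r,j+s)-Y(i,j)=2X_n(k+ip+jq)-(ra+sb).
\]
Hence the four distinct vectors in \eqref{eq:four} come from four distinct values $x_1,x_2,x_3,x_4$ of $X_n$. The two outer vectors in \eqref{eq:four} are opposite, as are the two inner ones, so $x_1+x_4=ra+sb=x_2+x_3$.
\end{proof}

\begin{example}
A word beginning with $2312213212$ satisfies \eqref{eq:parity} and \eqref{eq:six} for $k=0$, $p=2$, $q=3$, $a=(1,2,1)$ and $b=(2,3,1)$. Its subwords of length $2$ at the positions $0$, $p$, $q$, $p+q$ are $23$, $12$, $22$, $13$, no two of which are anagrams.
\end{example}

\subsection{Conclusion of the proof of Theorem~\ref{th:main}}\label{ss:conclusion}

Suppose that $w$ is a ternary word with rationally independent letter frequencies, and that $\rho_w(n)\leq3$ for all $n$. Since $f_1+f_2+f_3=1$, each $f_i$ is irrational and $1,f_1,f_2$ are rationally independent. By Theorem~\ref{th:kronecker}, some positive multiple $p\,(f_1,f_2)$ is as close as we like to $(\frac12,0)$ modulo $\Z^2$. We can thus find $p\geq1$, an odd integer $a_1$ and an even integer $a_2$ such that
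\[
|2pf_1-a_1|+|2pf_2-a_2|<\tfrac1{12}.
\]
The vector $a=(a_1,\,a_2,\,2p-a_1-a_2)$ has sum $2p$ and satisfies $\|2pf-a\|<\frac16$. In the same way, the point $(0,\frac12)$ yields $q\geq1$ and a vector $b\in\Z^3$ of sum $2q$, with $b_1$ even, $b_2$ odd and $\|2qf-b\|<\frac16$.

By Proposition~\ref{prop:average}, applied to the lengths $2p$ and $2q$, each of the six equalities \eqref{eq:six} fails on a set of positions $k$ of upper density less than $\frac16$. Some position $k$ therefore satisfies all six. Proposition~\ref{prop:parity} then gives a length $n$ with $\rho_w(n)\geq4$. This contradiction proves Theorem~\ref{th:main}.\qed

\section{Proof of Theorem~\ref{th:dary} (larger alphabets)}\label{sect:dary}

Step 2 and Equation~\eqref{eq:mean} already hold on $d$ letters, so it remains to extend Proposition~\ref{prop:average}. The first assertion below and the argument for it come from \cite[Proposition 7 and Lemma 18]{AV26}.

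\begin{lemma}\label{lemma:dary}
Let $w$ be an infinite $d$-ary word with rationally independent letter frequencies, and let $n\geq1$ satisfy $\rho_w(n)\leq d$.
\begin{enumerate}
\item The values of $X_n$ form a basis of $\Q^d$.
\item If the coordinates of $z\in\Z^d$ sum to $n$, then the set $\{k:X_n(k)\neq z\}$ has upper density at most $(d-1)\|nf-z\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear form with rational coefficients that vanishes on the values of $X_n$ also vanishes on their mean $nf$, and is therefore zero. So these values span $\Q^d$. There are at most $d$ of them, which proves Assertion 1.

List the values as $c_0,\ldots,c_{d-1}$, in order of first appearance. For $m\geq1$, the vector $c_m$ is obtained from an earlier one by adding a move $u_m$. Every value is thus $c_0$ plus a sum of some of the $u_m$, each used at most once. By Assertion 1, the vectors $c_0,u_1,\ldots,u_{d-1}$ span $\Q^d$. Hence the $u_m$ form a basis of the hyperplane $H$ of vectors with zero sum.

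View a move $e_i-e_j$ as an edge joining the letters $i$ and $j$. Being linearly independent, the $d-1$ edges $u_m$ contain no cycle, so they form a spanning tree of the alphabet. Removing $u_m$ splits this tree into two components; let $\varphi_m(x)$ be the sum of the coordinates of $x$ over one of them. Then $\varphi_m(u_m)=\pm1$, and $\varphi_m(u_{m'})=0$ for $m'\neq m$. It follows that $\varphi_m(X_n(k))$ takes only two values, which are consecutive integers. As in Section~\ref{ss:step1}, it differs from $\varphi_m(z)$ on a set of upper density at most $|\varphi_m(nf-z)|\leq\|nf-z\|$. Outside these $d-1$ sets, all coordinates of $X_n(k)-z\in H$ in the basis $(u_m)$ vanish. This proves Assertion 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dary}]
Suppose that $\rho_w(n)\leq d$ for every positive multiple $n$ of $\ell$. The numbers $1,\ell f_1,\ldots,\ell f_{d-1}$ are rationally independent. By Theorem~\ref{th:kronecker}, there are positive multiples $p$ and $q$ of $\ell$ for which $p\,(f_1,\ldots,f_{d-1})$ and $q\,(f_1,\ldots,f_{d-1})$ are as close as we like to $\frac12e_1$ and $\frac12e_2$ modulo $\Z^{d-1}$ (here we use $d\geq3$). As in Section~\ref{ss:conclusion}, we obtain vectors $a,b\in\Z^d$, of sums $2p$ and $2q$, which satisfy \eqref{eq:parity} and
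\[
\|2pf-a\|<\frac1{6(d-1)},\qquad \|2qf-b\|<\frac1{6(d-1)}.
\]
By Assertion 2 of Lemma~\ref{lemma:dary}, some position $k$ satisfies all six equalities \eqref{eq:six}. Proposition~\ref{prop:parity} then gives a positive multiple $n$ of $\ell$ and a linear relation $x_1+x_4=x_2+x_3$ between four distinct values of $X_n$. This contradicts Assertion 1.
\end{proof}

\end{document}
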